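\documentclass[journal,a4paper,onecolumn,final]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}{Lemma}[section]
\newtheorem{mycor}{Corollary}[section]
\newtheorem{myprop}{Proposition}[section]
\newtheorem{mydef}{Definition}[section]

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Var}{Var}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\CN}{\mathcal N_{\mathbb C}}
\newcommand{\NT}{N_{\mathrm T}}
\newcommand{\NR}{N_{\mathrm R}}
\newcommand{\id}{\mathbf I}
\newcommand{\nul}{\mathbf 0}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\bA}{{\bm A}}
\newcommand{\bB}{{\bm B}}
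\newcommand{\bC}{{\bm C}}
\newcommand{\bD}{{\bm D}}
\newcommand{\bE}{{\bm E}}
\newcommand{\bF}{{\bm F}}
\newcommand{\bG}{{\bm G}}
\newcommand{\bH}{{\bm H}}
\newcommand{\bK}{{\bm K}}
\newcommand{\bM}{{\bm M}}
\newcommand{\bN}{{\bm N}}
\newcommand{\bP}{{\bm P}}
\newcommand{\bQ}{{\bm Q}}
\newcommand{\bR}{{\bm R}}
\newcommand{\bS}{{\bm S}}
\newcommand{\bT}{{\bm T}}
\newcommand{\bU}{{\bm U}}
\newcommand{\bV}{{\bm V}}
\newcommand{\bW}{{\bm W}}
\newcommand{\bX}{{\bm X}}
\newcommand{\bZ}{{\bm Z}}
\newcommand{\be}{{\bm e}}
\newcommand{\bg}{{\bm g}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\bphi}{{\bm\varphi}}
\newcommand{\bpsi}{{\bm\psi}}
\newcommand{\blam}{{\bm\lambda}}
\newcommand{\bGam}{{\bm\Gamma}}
\newcommand{\bXi}{{\bm\Xi}}
\newcommand{\bPi}{{\bm\Pi}}
\newcommand{\bTh}{{\bm\Theta}}
\newcommand{\bOm}{{\bm\Omega}}
\newcommand{\bSig}{{\bm\Sigma}}

\begin{document}

\title{Joint Design of Pilot Sequence and Linear Precoder\\under Correlation at Both Link Ends}
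\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For pilot-assisted multiple-input multiple-output (MIMO) links with fading correlated at the transmitter only, Pastore, Joham and Fonollosa showed that it is jointly optimal to train and to transmit along the strongest eigenvectors of the transmit correlation matrix. We remove the assumption of uncorrelated reception for their main figure of merit, the Gaussian-input achievable rate. For Kronecker fading with arbitrary correlation at both ends, we prove that every jointly optimal pilot-precoder pair is diagonal in an eigenbasis of the transmit correlation, occupies its strongest modes, and has equal pilot and precoder ranks. The result is exact for all antenna numbers, signal-to-noise ratios (SNRs) and coherence times, under a shared energy budget or separate budgets. Since the receive modes now have different effective SNR matrices, no single eigenvalue profile determines the rate. The proof rests instead on a dimension-free inequality for the gradient of the rate. Two counterexamples delimit the result: it extends neither to all monotonic utilities nor to non-separable correlation.
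\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} receiver that learns the channel from pilot symbols has to decode with an imperfect estimate. The data signal then leaks through the estimation error and acts as additional noise. The pilots determine the directions in which this error is small, and the precoder determines the directions in which it matters, so the two should be designed together. We study this task for a block-fading MIMO link whose transmitter knows only the channel statistics.

Our figure of merit is the Gaussian-input rate introduced by M\'edard \cite{Me00}, which Hassibi and Hochwald \cite{HaHo03} used to optimize training over uncorrelated MIMO channels. For correlated channels, each half of the design problem is well understood on its own. With perfect channel knowledge at the receiver, transmission along the eigenvectors of the transmit correlation is optimal even if both ends are correlated \cite{JoBo04,TuLoVe06}. Pilots that minimize the estimation error have a similar structure \cite{KoSa04}. Training signals for multiple-access channels are studied in \cite{AuEsTuVe13}.

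An early statement of eigenspace matching and rank equality for the joint problem is due to Mehta {\em et al.} \cite{MeDiMoZh04}, and resource allocation for eigenmode signaling was examined in \cite{ZhSaLaDu09,SoUl10}. The closest work to ours is that of Pastore, Joham and Fonollosa \cite{PaJoFo16}. They assume correlation at the transmitter only. Their main structural theorem states that, for any monotonic function of the eigenvalues of an effective SNR matrix, the pilots and the precoder may be placed on a common set of strongest channel eigenmodes. Xing {\em et al.} \cite{Xi22} later treated further objectives and estimated channel knowledge at the transmitter, under the same correlation model. We are not aware of a proof of joint optimality that allows for receive correlation.

Receive correlation changes the nature of the problem. Strong and weak receive modes observe the pilots at different SNRs, so their estimates have covariances that are not proportional, and their effective noise levels differ. The channel estimate thus has no Kronecker structure, even though the channel does. The rate depends on several effective SNR matrices and on their relative orientation, and the eigenvalue arguments of \cite{PaJoFo16,Xi22} no longer apply.

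We show that eigenmode alignment is nevertheless optimal for the rate, and in fact necessary, with no restriction on the dimensions, the SNR or the two correlation matrices (Theorem~\ref{thm:joint}). The proof combines two first-order optimality conditions. One says that rotating the precoder cannot help. The other says that attenuating the precoder in the poorly trained directions cannot help either. Through the Gaussian Poincar\'e inequality, the second condition controls the one term of uncertain sign in the first.

Several ingredients are borrowed. Gaussian integration by parts and the Poincar\'e inequality are standard tools of random matrix theory \cite{PaSh11}. Invariance under phase rotations is a familiar device in MIMO capacity proofs (e.g., \cite{TuLoVe06}). The rotation that we test against is the generator of the Toda flow \cite{DeNaTo83}.

Sections~\ref{sec:notation} to \ref{sec:problem} introduce the notation, the model, the utility and the optimization problem. Section~\ref{sec:precoder} establishes an alignment property of the precoder when the pilots are prescribed. Section~\ref{sec:joint} derives from it the structure of the joint optimum. Section~\ref{sec:limits} gives the counterexamples and states what remains open. Proofs are in the Appendix.

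\section{Notation}\label{sec:notation}

The conjugate transpose is $(\bullet)^\dagger$, and $[\bA,\bB]=\bA\bB-\bB\bA$. For Hermitian matrices, $\bA\preceq\bB$ means that $\bB-\bA$ is positive semidefinite, and $\blam(\bA)$ is the {\em profile} of $\bA$, that is, the vector of its eigenvalues $\lambda_i(\bA)$ in non-increasing order. Vectors are compared entrywise. The spectral and Frobenius norms are $\norm{\bullet}$ and $\fro{\bullet}$. We write $\CN(\nul,\bV)$ for the proper complex Gaussian law of covariance $\bV$, which may be singular. Logarithms are natural.

Two Hermitian matrices are called {\em aligned} if there is an orthonormal basis in which both are diagonal with non-increasing diagonal entries.

\section{System Model}\label{sec:model}

The $\NR\times\NT$ channel matrix follows the Kronecker model
\begin{equation}\label{eq:H}
\bH=\bR_{\mathrm R}^{1/2}\,\bW\bR^{1/2},
\end{equation}
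where $\bW$ has independent $\CN(0,1)$ entries. The transmit correlation $\bR$ has eigenvalues $r_1\ge\dots\ge r_{\NT}>0$. The receive correlation $\bR_{\mathrm R}$ has eigenvalues $\rho_1,\dots,\rho_{\NR}>0$, and we put $\theta_j=1/\rho_j$. Null modes at either end can be discarded, so positivity is no restriction. The model of \cite{PaJoFo16} is the case $\bR_{\mathrm R}=\id$.

The additive noise is white with unit variance; spatially colored noise can be whitened and absorbed into $\bR_{\mathrm R}$. After a unitary transformation at the receiver, $\bR_{\mathrm R}$ is diagonal. The conjugate transposed rows of $\bH$ are then independent with laws $\CN(\nul,\rho_j\bR)$.

The channel is drawn independently in each block of $T$ time slots. A pilot matrix $\bT\in\mathbb C^{\NT\times T_\tau}$ occupies $T_\tau$ slots. In each remaining slot the transmitter sends $\bF\bm x$, with precoder $\bF$ and data $\bm x\sim\CN(\nul,\id)$. We denote the pilot Gram by $\bP=\bT\bT^\dagger$ and the transmit covariance by $\bQ=\bF\bF^\dagger$.

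The minimum mean-square error (MMSE) estimate $\hat\bH$ and the error $\tilde\bH=\bH-\hat\bH$ are independent, and each has independent rows. For the $j$-th row, the error and the estimate have covariances
\begin{equation}\label{eq:cov}
\tilde\bR_j=(\theta_j\bR^{-1}+\bP)^{-1},\qquad \hat\bR_j=\rho_j\bR-\tilde\bR_j .
\end{equation}

\section{Utility Functions}\label{sec:utility}

\subsection{Achievable rate}

The effective noise is the sum of $\tilde\bH\bF\bm x$ and the thermal noise. Its covariance is
\[
\bSig=\id+\E[\tilde\bH\bQ\tilde\bH^\dagger]=\diag(\sigma_1^2,\dots,\sigma_{\NR}^2),\qquad \sigma_j^2=1+\tr(\bQ\tilde\bR_j).
\]
The bounding technique of \cite{Me00,HaHo03} gives the achievable rate per data slot
\begin{equation}\label{eq:I}
I(\bP,\bQ)=\E\log\det\bigl(\id+\bSig^{-1}\hat\bH\bQ\hat\bH^\dagger\bigr).
\end{equation}
Each receive mode has its own effective SNR matrix $\bS_j=\bQ^{1/2}\hat\bR_j\bQ^{1/2}/\sigma_j^2$. If $\bR_{\mathrm R}=\id$, these matrices coincide and \eqref{eq:I} is the rate of \cite{PaJoFo16}.

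\subsection{Whitened variables}

It will be convenient to work with
\begin{equation}\label{eq:AB}
\bA=\bR^{1/2}\bP\bR^{1/2},\qquad \bB=\bR^{1/2}\bQ\bR^{1/2},\qquad \bD_j=(\theta_j\id+\bA)^{-1}.
\end{equation}
Then $\tilde\bR_j=\bR^{1/2}\bD_j\bR^{1/2}$ and $\sigma_j^2=1+\tr(\bB\bD_j)$. Define
\begin{equation}\label{eq:V}
\bV_j=\frac{\rho_j\id-\bD_j}{\sigma_j^2}=v_j(\bA),\qquad v_j(a)=\frac{a}{\theta_j(\theta_j+a)\,\sigma_j^2}.
\end{equation}
Let $\bg_j\sim\CN(\nul,\bV_j)$ be independent, and let $\bX=\sum_j\bg_j\bg_j^\dagger$. Sylvester's determinant identity turns \eqref{eq:I} into
\begin{equation}\label{eq:J}
I(\bP,\bQ)=J(\bA,\bB)\triangleq\E\log\det(\id+\bB\bX).
\end{equation}
The function $J$ does not involve $\bR$, and it is unchanged when $\bA$ and $\bB$ are conjugated by the same unitary matrix. It is positive if and only if $\tr(\bA\bB)>0$.

\section{Problem Statement}\label{sec:problem}

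For $1\le T_\tau<T$, we seek the positive semidefinite pairs that solve
\begin{equation}\label{eq:problem}
\max_{\bP,\bQ}\ I(\bP,\bQ)\qquad\text{s.t.}\quad\rank(\bP)\le T_\tau
\end{equation}
under one of the two energy constraints considered in \cite{PaJoFo16}:
\begin{subequations}\label{eq:budgets}
\begin{gather}
\tr(\bP)+(T-T_\tau)\tr(\bQ)\le T\mu,\label{eq:shared}\\
\tr(\bP)\le\mu_{\mathcal P}\quad\text{and}\quad\tr(\bQ)\le\mu_{\mathcal Q}.\label{eq:separate}
\end{gather}
\end{subequations}
All budgets are positive. The maximum exists by continuity and compactness. If the training duration is optimized as well, the objective is $\frac{T-T_\tau}{T}I(\bP,\bQ)$ and the constraint is \eqref{eq:shared}.

\section{Precoder Design for Prescribed Pilots}\label{sec:precoder}

In this section $\bA$ is fixed, and $\bB$ is constrained through its eigenvalues. For a nonzero vector $\bm\beta\ge\nul$ with non-increasing entries, let
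\[
\mathcal B(\bm\beta)=\{\bB\succeq\nul:\ \blam(\bB)\le\bm\beta\}.
\]
This compact set is closed under rotations and attenuations of $\bB$. The energy constraints will be restored in Section~\ref{sec:joint}.

\subsection{Preliminaries}

Define the random quantities
\[
\bE=(\id+\bB^{1/2}\bX\bB^{1/2})^{-1},\qquad \bZ=\bB^{1/2}\bE\bB^{1/2},\qquad w_j=1-\bg_j^\dagger\bZ\bg_j\in(0,1],
\]
and the averages
\[
\gamma_j=\E[1-w_j],\qquad \bGam_j=\E[w_j\bZ],\qquad \bXi_j=\bGam_j+\gamma_j\bB .
\]
The gradient of the rate is encoded in the matrix
\begin{equation}\label{eq:Theta}
\bTh=\sum_j\Bigl(\bGam_j\bV_j-\frac{\gamma_j}{\sigma_j^2}\bB\bD_j\Bigr)
=\sum_j\bXi_j\bV_j-\Bigl(\sum_j\frac{\gamma_j\rho_j}{\sigma_j^2}\Bigr)\bB .
\end{equation}
All these averages are continuous in $\bB\succeq\nul$.

\begin{mylem}\label{lem:gradient}
We have $\gamma_j=\tr(\bGam_j\bV_j)$, and $\gamma_j>0$ whenever $\tr(\bA\bB)>0$. For every square matrix $\bOm$,
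\begin{equation}\label{eq:gradient}
\frac{\dd}{\dd t}J\bigl(\bA,e^{t\bOm}\bB e^{t\bOm^\dagger}\bigr)\Big|_{t=0}=2\Real\tr(\bOm\bTh).
\end{equation}
\end{mylem}
\begin{IEEEproof}
See Appendix~\ref{app:gradient}.
\end{IEEEproof}

\subsection{A dimension-free inequality}

Let $\bB$ be positive definite, and let $\bPi$ be an orthogonal projector that commutes with $\bA$. Put
\begin{equation}\label{eq:eta}
\bM=\bB^{-1},\qquad \ddot\bM=-[\bPi,[\bPi,\bM]],\qquad \eta^2=\tr(\bB\ddot\bM)=\tr\bigl([\bPi,\bB][\bPi,\bM]\bigr).
\end{equation}
The number $\eta^2$ is non-negative and vanishes exactly when $\bB$ commutes with $\bPi$ [cf.~\eqref{eq:etasum}]. It measures how strongly the precoder couples the range of $\bPi$ with its complement. The next lemma is the core of the article.

\begin{mylem}\label{lem:cut}
The following hold in all dimensions.
\begin{enumerate}
\item If $\bPi$ has rank one, then $\tr(\bXi_j\ddot\bM)\ge\frac12\gamma_j\eta^2$ for every $j$.
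\item Let $s>0$, let $\bPi$ be the spectral projector of $\bA$ for the interval $(s,\infty)$, and let
\begin{equation}\label{eq:delta}
\delta_j=v_j'(s)=\frac{1}{(\theta_j+s)^2\sigma_j^2}.
\end{equation}
If
\begin{equation}\label{eq:hyp}
\Real\tr\bigl((\id-\bPi)\bTh\bigr)\ge-\min_j\gamma_j,
\end{equation}
then
\begin{equation}\label{eq:cut}
\sum_j\delta_j\tr(\bXi_j\ddot\bM)\ge\frac{\eta^2}{30}\sum_j\delta_j\gamma_j .
\end{equation}
\end{enumerate}
\end{mylem}
\begin{IEEEproof}
See Appendix~\ref{app:cut}.
\end{IEEEproof}

By \eqref{eq:gradient}, hypothesis \eqref{eq:hyp} holds whenever attenuating the precoder in the directions with pilot level at most $s$ does not increase the rate. The slack on its right-hand side will let us handle singular $\bB$.

\subsection{Alignment of the precoder with the pilots}

\begin{mythm}\label{thm:precoder}
Let $\bA\succeq\nul$ be nonzero. Every maximizer of $J(\bA,\bullet)$ over $\mathcal B(\bm\beta)$ is aligned with $\bA$.
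\end{mythm}
\begin{IEEEproof}
See Appendix~\ref{app:precoder}.
\end{IEEEproof}

\section{Jointly Optimal Pilot-Precoder Pairs}\label{sec:joint}

\subsection{Training and transmit directions}

\begin{mydef}
We call $(\bP,\bQ)$ an {\em eigenmode pair} of rank $k$ if there is an orthonormal basis with $\bR\bu_i=r_i\bu_i$ such that
\begin{equation}\label{eq:pair}
\bP=\sum_{i=1}^k p_i\bu_i\bu_i^\dagger,\qquad \bQ=\sum_{i=1}^k q_i\bu_i\bu_i^\dagger,
\end{equation}
where both $(r_ip_i)_{i\le k}$ and $(r_iq_i)_{i\le k}$ are positive and non-increasing.
\end{mydef}

\begin{mythm}\label{thm:joint}
Let the correlation matrices in \eqref{eq:H} be arbitrary.
\begin{enumerate}
\item For any $\bP,\bQ\succeq\nul$ there is an eigenmode pair $(\bP',\bQ')$, of rank at most $\min\{\rank(\bP),\rank(\bQ)\}$, such that
\[
I(\bP',\bQ')\ge I(\bP,\bQ),\qquad \tr(\bP')\le\tr(\bP),\qquad\tr(\bQ')\le\tr(\bQ).
\]
The last two inequalities also hold with the trace replaced by any unitarily invariant norm.
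\item Every solution of \eqref{eq:problem} under \eqref{eq:shared} or \eqref{eq:separate} is an eigenmode pair.
\end{enumerate}
\end{mythm}
\begin{IEEEproof}
See Appendix~\ref{app:joint}.
\end{IEEEproof}

For the rate, this extends \cite[Theorem~VIII.1]{PaJoFo16} from $\bR_{\mathrm R}=\id$ to every receive correlation. The receive correlation influences the optimal powers and the number of active modes, but not the directions. Part 1 also covers further constraints, such as a limit on the spectral norm of $\bP$ or $\bQ$.

For an eigenmode pair, the rate is $\E\log\det(\id+\bG\bG^\dagger)$, where $\bG\in\mathbb C^{\NR\times k}$ has independent entries $G_{ji}\sim\CN(0,s_{j,i})$ with
\begin{equation}\label{eq:s}
s_{j,i}=\frac{\rho_jr_i^2\,p_iq_i}{\theta_j+r_ip_i}\biggl(1+\sum_{l=1}^k\frac{r_lq_l}{\theta_j+r_lp_l}\biggr)^{-1}.
\end{equation}
The joint problem thus reduces to the choice of at most $2\min\{T_\tau,\NT\}$ scalars.

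\subsection{Training duration}

\begin{mycor}
If $T_\tau$ is optimized as well, then every optimum satisfies $T_\tau=\rank(\bP)=\rank(\bQ)$.
\end{mycor}
\begin{IEEEproof}
By Theorem~\ref{thm:joint}, the two ranks have a common value $k\ge1$. Suppose $k<T_\tau$, and put $c=(T-k)/(T-T_\tau)>1$. The pair $(\bP,\bQ/c)$ is admissible with $k$ training slots. Passing from $\bQ$ to $\bQ/c$ does not increase any $\sigma_j^2$, and $\log(1+x/c)>\frac1c\log(1+x)$ for $x>0$. Hence $(T-k)I(\bP,\bQ/c)>(T-T_\tau)I(\bP,\bQ)$, a contradiction.
\end{IEEEproof}

\section{Limits of Eigenmode Alignment}\label{sec:limits}

\subsection{General utilities}

For $\bR_{\mathrm R}=\id$, the theorem of \cite{PaJoFo16} applies to every non-decreasing function of the effective SNR profile. The direct analogue under receive correlation would cover every non-decreasing function of the profiles $\blam(\bS_1),\dots,\blam(\bS_{\NR})$. That statement is false.

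\begin{myprop}\label{prop:utility}
Let $\NT=T_\tau=2$, $\NR=3$, $\bR=\id$, $\theta_j=j$ and $\mu_{\mathcal P}=\mu_{\mathcal Q}=2$. There is a continuous non-decreasing function of the three profiles $\blam(\bS_j)$ that is not maximized under \eqref{eq:separate} by any commuting pair $(\bP,\bQ)$.
\end{myprop}
\begin{IEEEproof}
See Appendix~\ref{app:utility}.
\end{IEEEproof}

\subsection{Non-separable correlation}

With perfect channel knowledge at the receiver, eigenmode transmission is optimal for any Rayleigh channel whose entries are independent in fixed transmit and receive bases \cite{TuLoVe06}. Theorem~\ref{thm:joint} does not extend to this larger class.

Take $\bH=\diag(h_1,h_2)$ with independent centered Gaussian entries of distinct positive variances. Let $T\ge2$, impose \eqref{eq:shared}, and let $\mu\to\infty$. Send the single pilot $\sqrt{\mu/2}\,(1,1)^{\mathrm T}$ and use $\bQ=\frac\mu2\id$. Both error variances are $O(1/\mu)$, so $\bSig$ stays bounded, and the rate per block is $2(T-1)\log\mu+O(1)$.

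A diagonal $\bP$, by contrast, yields $\rank(\hat\bH)\le\min\{T_\tau,2\}$. Its rate per block is therefore at most $\max\{T-1,\,2(T-2)\}\log\mu+O(1)$, whatever the training duration. This is strictly smaller for large $\mu$.

\subsection{Open questions}

The remaining power allocation in \eqref{eq:s} is not a convex problem as stated, and we do not provide a globally convergent algorithm for it. We also do not know whether alignment is optimal under receive correlation for the symbol mean-square error, which is the second figure of merit in \cite{PaJoFo16}.

\appendix

Throughout, we write $\bg_j=\bV_j^{1/2}\bxi_j$ with independent $\bxi_j\sim\CN(\nul,\id)$. All derivatives that we take under an expectation are bounded by polynomials in the $\norm{\bxi_j}$, locally uniformly in the parameter, so the interchange is legitimate.

\subsection{Proof of Lemma~\ref{lem:gradient}}\label{app:gradient}

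For fixed $\bB$ we have $\dd\bZ=-\bZ\,\dd\bX\,\bZ$. The holomorphic derivative of $\bg_j\mapsto\bZ\bg_j$ in a direction $\bm v$ is therefore $\bZ\bm v-\bZ\bm v\,\bg_j^\dagger\bZ\bg_j=w_j\bZ\bm v$. Gaussian integration by parts gives
\begin{equation}\label{eq:stein}
\E[\bZ\bg_j\bg_j^\dagger]=\bGam_j\bV_j ,
\end{equation}
an identity that does not rely on the particular form of $\bV_j$. Taking the trace yields $\gamma_j=\tr(\bGam_j\bV_j)$. Since $\bE$ is positive definite, $\gamma_j=0$ only if $\tr(\bB\bV_j)=0$. This forces $\tr(\bA\bB)=0$, because $\bV_j$ and $\bA$ have the same range.

Along the path in \eqref{eq:gradient}, the derivative of $\bB$ is $\bOm\bB+\bB\bOm^\dagger$, and that of $\sigma_j^2$ is $2\Real\tr(\bOm\bB\bD_j)$. For fixed $\bxi_j$, the matrix $\bg_j\bg_j^\dagger$ is proportional to $1/\sigma_j^2$. Using $(\id+\bB\bX)^{-1}\bB=\bZ$, we find that $\log\det(\id+\bB\bX)$ has derivative
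\[
2\Real\tr(\bOm\bZ\bX)-\sum_j\frac{2\Real\tr(\bOm\bB\bD_j)}{\sigma_j^2}\,\bg_j^\dagger\bZ\bg_j .
\]
Taking the expectation and inserting \eqref{eq:stein} gives \eqref{eq:gradient}.

\subsection{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

We may assume $\bPi\notin\{\nul,\id\}$. Steps 1 and 2 hold for arbitrary weights $\delta_j\ge0$ and prove part 1. Steps 3 to 5 prove part 2. We abbreviate
\[
\bar\delta=\sum_j\delta_j,\qquad\tilde\delta=\sum_j\delta_j\gamma_j,\qquad\delta_{\max}=\max_j\delta_j .
\]

{\itshape 1) An identity from phase invariance.}
Let $\bM_t=e^{\ii t\bPi}\bM e^{-\ii t\bPi}$. Dots denote derivatives at $t=0$, so that $\dot\bM=\ii[\bPi,\bM]$ and $\ddot\bM$ is as in \eqref{eq:eta}. Keeping the vectors $\bg_j$ fixed, set
\[
\ell_t=\log\det(\bM_t+\bX),\qquad w_{j,t}=1-\bg_j^\dagger(\bM_t+\bX)^{-1}\bg_j,\qquad\omega_t=\sum_j\delta_jw_{j,t}.
\]
Note that $(\bM+\bX)^{-1}=\bZ$. Shifting $t$ by $t_0$ has the same effect on these quantities as replacing each $\bg_j$ by $e^{-\ii t_0\bPi}\bg_j$. This preserves the joint law of the $\bg_j$, since $\bPi$ commutes with every $\bV_j$. Hence $\E[\omega_t\,\dd\ell_t/\dd t]$ is constant, and
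\begin{equation}\label{eq:ibp}
\E[\omega_0\ddot\ell]=-\E[\dot\omega\dot\ell].
\end{equation}

Put $\bK=\bB^{1/2}\dot\bM\bB^{1/2}$ and $\chi=\fro{\bE^{1/2}\bK\bE^{1/2}}$. Then
\[
\dot\ell=\tr(\bK\bE),\qquad\ddot\ell=\tr(\bZ\ddot\bM)-\chi^2 .
\]
Differentiating the constant $\log\det\bM_t$ twice shows that $\eta^2=\fro{\bK}^2$. As $\nul\preceq\bE\preceq\id$, we have $\chi\le\eta$. The definition of $\bXi_j$ and \eqref{eq:ibp} now give
\begin{equation}\label{eq:main}
\sum_j\delta_j\tr(\bXi_j\ddot\bM)=G-\E[\dot\omega\dot\ell],\qquad
G\triangleq\sum_j\delta_j\E\bigl[w_j\chi^2+(1-w_j)\eta^2\bigr].
\end{equation}
Moreover,
\begin{equation}\label{eq:G}
G\ge\tilde\delta\eta^2\qquad\text{and}\qquad G\ge\bar\delta\,\E[\chi^2].
\end{equation}
It remains to show that $|\E[\dot\omega\dot\ell]|$ is a small enough fraction of $G$.

{\itshape 2) Pointwise bounds.}
In block form with respect to $\bPi$, for real $y$,
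\[
\det(\bM+y\dot\bM)=\det(\bM_{11})\det\bigl(\bM_{22}-(1+y^2)\bM_{21}\bM_{11}^{-1}\bM_{12}\bigr).
\]
This is even in $y$, so the spectrum of $\bK$ is symmetric about zero. The positive and negative parts of $\bK$ thus both have Frobenius norm $\eta/\sqrt2$. In particular, $\norm{\bK}\le\eta/\sqrt2$.

Let $\bphi_j=\bE^{1/2}\bB^{1/2}\bg_j$ and $\bpsi_j=\bE^{1/2}\bphi_j$. Then
\begin{equation}\label{eq:frames}
\norm{\bphi_j}^2=1-w_j,\qquad\sum_j\bphi_j\bphi_j^\dagger=\id-\bE,\qquad\sum_j\bpsi_j\bpsi_j^\dagger=\bE-\bE^2\preceq\tfrac14\id .
\end{equation}
From $\bE\preceq\id-\bphi_j\bphi_j^\dagger$ we obtain $\norm{\bpsi_j}^2\le w_j(1-w_j)$. Furthermore,
\[
\dot w_j=\bpsi_j^\dagger\bK\bpsi_j=\bphi_j^\dagger\bE^{1/2}\bK\bE^{1/2}\bphi_j ,
\]
so $|\dot w_j|$ is at most $w_j(1-w_j)\eta/\sqrt2$, and also at most $(1-w_j)\chi$.

If $w_j\le\frac35$, the first bound gives $\eta|\dot w_j|\le\frac{3}{5\sqrt2}(1-w_j)\eta^2$. If $w_j>\frac35$, the second bound and the arithmetic-geometric mean inequality give
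\[
\eta|\dot w_j|\le\tfrac12\sqrt{\tfrac{1-w_j}{w_j}}\,\bigl(w_j\chi^2+(1-w_j)\eta^2\bigr),
\]
where the prefactor is less than $\frac1{\sqrt6}<\frac3{5\sqrt2}$. Summing over $j$,
\begin{equation}\label{eq:L1}
\eta\,\E|\dot\omega|\le\frac{3}{5\sqrt2}\,G .
\end{equation}

If $\bPi$ has rank one, then $\bK$ has at most two nonzero eigenvalues, namely $\pm\eta/\sqrt2$. Hence $|\dot\ell|\le\eta/\sqrt2$, and \eqref{eq:L1} gives $|\E[\dot\omega\dot\ell]|\le\frac3{10}G$. Taking a single nonzero weight in \eqref{eq:main} and \eqref{eq:G} proves part 1.

For part 2 we need two bounds on the second moment of $\dot\omega$:
\begin{equation}\label{eq:L2}
\E[\dot\omega^2]\le\tfrac18\,\delta_{\max}\tilde\delta\,\eta^2,\qquad
\E[\dot\omega^2]\le\E[\chi^2]\sum_j\delta_j^2 .
\end{equation}
For the first, write $\dot\omega=\tr(\bK\bN)$ with $\bN=\sum_j\delta_j\bpsi_j\bpsi_j^\dagger\succeq\nul$. The positive and negative parts of $\bK$ contribute with opposite signs, so by \eqref{eq:frames},
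\[
\dot\omega^2\le\frac{\eta^2}{2}\tr(\bN^2)\le\frac{\eta^2}2\cdot\frac{\delta_{\max}}4\sum_j\delta_j(1-w_j).
\]
For the second, the matrix with columns $\bphi_j$ is a contraction by \eqref{eq:frames}. Hence $\fro{\sum_j\delta_j\bphi_j\bphi_j^\dagger}^2\le\sum_j\delta_j^2$, and the Cauchy--Schwarz inequality applies.

{\itshape 3) A covariance bound.}
From now on, $\bPi$ and $\delta_j$ are as in part 2. Split the receive modes into the strong ones, $\mathcal S=\{j:\theta_j\le4s\}$, and the others. Let $\bPi_j=\bPi$ for $j\in\mathcal S$ and $\bPi_j=\id-\bPi$ for $j\notin\mathcal S$. Define
\[
\Phi=\sum_j\tr(\bPi_j\bV_j\bGam_j).
\]
We claim that for every deterministic Hermitian matrix $\bK'$,
\begin{equation}\label{eq:poincare}
\bigl|\E[\dot\omega\tr(\bK'\bE)]\bigr|\le\norm{\bK'}\sqrt{2\Phi\,\E[\dot\omega^2]} .
\end{equation}

Let $\mathcal C$ be the $\sigma$-algebra generated by the vectors $(\id-\bPi_j)\bxi_j$. The quantity $\omega_t$ is obtained from $\omega_0$ by replacing each $\bg_j$ with $e^{-\ii t\bPi}\bg_j$. For $j\in\mathcal S$, this multiplies $\bPi_j\bxi_j$ by a phase and leaves $(\id-\bPi_j)\bxi_j$ unchanged. The same is true for $j\notin\mathcal S$ after discarding a common phase factor of $\bg_j$, which does not affect $\omega_0$. Hence $\E[\omega_t\mid\mathcal C]$ is constant in $t$, and $\E[\dot\omega\mid\mathcal C]=0$. With $f=\tr(\bK'\bE)$, it follows that
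\[
\bigl(\E[\dot\omega f]\bigr)^2\le\E[\dot\omega^2]\;\E\Var(f\mid\mathcal C).
\]

The Gaussian Poincar\'e inequality \cite{PaSh11} states that a real $C^1$ function $f$ of $\bxi\sim\CN(\nul,\id)$, with bounded differential $\dd f=2\Real(\dd\bxi^\dagger\bm c)$, satisfies $\Var(f)\le2\E\norm{\bm c}^2$. We apply it, conditionally on $\mathcal C$, to the variables $\bPi_j\bxi_j$. The corresponding components of $\bm c$ are
\[
\bm c_j=-\bPi_j\bV_j^{1/2}\bB^{1/2}\bE\bK'\bpsi_j .
\]
Since $\bE^2\preceq\bE$ and $\norm{\bpsi_j}^2\le w_j$,
\[
\norm{\bm c_j}^2\le\fro{\bPi_j\bV_j^{1/2}\bB^{1/2}\bE}^2\,\norm{\bK'}^2\norm{\bpsi_j}^2\le\norm{\bK'}^2\,w_j\tr(\bPi_j\bV_j\bZ).
\]
Thus $\E\Var(f\mid\mathcal C)\le2\norm{\bK'}^2\Phi$, which proves \eqref{eq:poincare}.

{\itshape 4) Bounding $\Phi$.}
Work in an eigenbasis of $\bA$, with eigenvalues $a_p$. Decompose $\gamma_j=\gamma_j^++\gamma_j^-$ and $\sigma_j^2=\nu_j^++\nu_j^-$ into the non-negative terms
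\begin{align*}
\gamma_j^+&=\tr(\bPi\bV_j\bGam_j),&\nu_j^+&=1+\sum_{a_p>s}\frac{B_{pp}}{\theta_j+a_p},\\
\gamma_j^-&=\tr\bigl((\id-\bPi)\bV_j\bGam_j\bigr),&\nu_j^-&=\sum_{a_p\le s}\frac{B_{pp}}{\theta_j+a_p}.
\end{align*}
By \eqref{eq:Theta}, hypothesis \eqref{eq:hyp} reads
\[
\sum_j\bigl(\gamma_j^--\gamma_j\nu_j^-/\sigma_j^2\bigr)\ge-\min_j\gamma_j .
\]
For $j\in\mathcal S$ we rewrite the summand as $\gamma_j\nu_j^+/\sigma_j^2-\gamma_j^+$, and for $j\notin\mathcal S$ we bound it above by $\gamma_j^-$. This bounds $\sum_{j\in\mathcal S}\gamma_j^+$ and gives
\begin{equation}\label{eq:Phi}
\Phi=\sum_{j\in\mathcal S}\gamma_j^++\sum_{j\notin\mathcal S}\gamma_j^-
\le\underbrace{\min_j\gamma_j+\sum_{j\in\mathcal S}\frac{\gamma_j\nu_j^+}{\sigma_j^2}}_{\Phi_1}+\underbrace{2\sum_{j\notin\mathcal S}\gamma_j^-}_{\Phi_2}.
\end{equation}

Consider $\Phi_1$. For $a>s$ and $\theta>0$ we have $(\theta+s)^2/(\theta+a)\ge s^2/a$. So for all $l$ and $j$,
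\[
\frac1{\delta_l}=(\theta_l+s)^2\sigma_l^2\ge s^2\Bigl(1+\sum_{a_p>s}\frac{B_{pp}}{a_p}\Bigr)\ge s^2\nu_j^+ .
\]
For $j\in\mathcal S$, this yields $\delta_{\max}\nu_j^+/\sigma_j^2\le1/(s^2\sigma_j^2)\le25\,\delta_j$. Since also $\delta_{\max}\min_j\gamma_j\le\tilde\delta$, we obtain
\begin{equation}\label{eq:Phi1}
\delta_{\max}\Phi_1\le26\,\tilde\delta .
\end{equation}

Consider $\Phi_2$. Let $\bU=(\id-\bPi)\bA\succeq\nul$ and $\zeta=\E\tr(\bU\bZ)$. For $j\notin\mathcal S$ we have $v_j(a)\le a/(\theta_j^2\sigma_j^2)\le\frac{25}{16}\delta_ja$. Hence $\gamma_j^-\le\frac{25}{16}\delta_j\zeta$, and so $\Phi_2\le\frac{25}8\bar\delta\zeta$.

Now let $l$ be any receive mode. For $0\le a\le s$, both $\theta_l(\theta_l+a)$ and $a(\theta_l+a)$ are at most $(\theta_l+s)^2$. These two facts give, respectively,
\[
\delta_l\bU\preceq\bV_l\qquad\text{and}\qquad\delta_l\tr(\bU\bZ)\le\delta_l\tr(\bU\bB)\le\nu_l^-/\sigma_l^2\le1 .
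\]
Therefore
\begin{align*}
\delta_l\zeta&=\E\bigl[w_l\,\delta_l\tr(\bU\bZ)\bigr]+\E\bigl[(1-w_l)\,\delta_l\tr(\bU\bZ)\bigr]\\
&\le\tr(\bV_l\bGam_l)+\E[1-w_l]=2\gamma_l .
\end{align*}
Multiplying by $\delta_l$ and summing over $l$,
\begin{equation}\label{eq:Phi2}
\Phi_2\sum_l\delta_l^2\le\tfrac{25}4\,\bar\delta\tilde\delta .
\end{equation}

We combine \eqref{eq:Phi1} with the first bound in \eqref{eq:L2}, and \eqref{eq:Phi2} with the second. By \eqref{eq:Phi} and \eqref{eq:G},
\begin{equation}\label{eq:product}
\eta^2\,\Phi\,\E[\dot\omega^2]\le\tfrac{13}4(\tilde\delta\eta^2)^2+\tfrac{25}4(\tilde\delta\eta^2)\bigl(\bar\delta\,\E[\chi^2]\bigr)\le\tfrac{19}2G^2 .
\end{equation}

{\itshape 5) Conclusion.}
We may assume $\eta>0$, for otherwise $\ddot\bM=\nul$. Write $\bK=\bK'+\bK''$, where $\bK'$ is obtained by clipping the eigenvalues of $\bK$ to $[-\eta/9,\eta/9]$. By \eqref{eq:poincare} and \eqref{eq:product},
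\[
\bigl|\E[\dot\omega\tr(\bK'\bE)]\bigr|\le\frac{\sqrt{19}}9\,G .
\]
For $y,c>0$ we have $\max\{y-c,0\}\le y^2/(4c)$. The positive and negative parts of $\bK''$ thus each have trace at most $(\eta^2/2)/(4\eta/9)=9\eta/8$. Since $\nul\preceq\bE\preceq\id$, it follows that $|\tr(\bK''\bE)|\le9\eta/8$. Together with \eqref{eq:L1}, we get
\[
\bigl|\E[\dot\omega\dot\ell]\bigr|\le\Bigl(\frac{\sqrt{19}}9+\frac{27}{40\sqrt2}\Bigr)G\le(0.485+0.478)\,G\le\frac{29}{30}\,G .
\]
Now \eqref{eq:main} and \eqref{eq:G} give \eqref{eq:cut}.

\subsection{Proof of Theorem~\ref{thm:precoder}}\label{app:precoder}

Let $\bB$ be a maximizer. The maximum is positive, so $\tr(\bA\bB)>0$ and all $\gamma_j$ are positive.

{\itshape 1) Optimality conditions.}
If $\bOm+\bOm^\dagger\preceq\nul$, then $e^{t\bOm}$ is a contraction for $t\ge0$, and $e^{t\bOm}\bB e^{t\bOm^\dagger}$ stays in $\mathcal B(\bm\beta)$. By Lemma~\ref{lem:gradient}, $\Real\tr(\bOm\bTh)\le0$. Taking $\bOm$ skew-Hermitian, and then $\bOm=-(\id-\bPi)$, we obtain
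\begin{equation}\label{eq:kkt}
\bTh=\bTh^\dagger\qquad\text{and}\qquad\tr\bigl((\id-\bPi)\bTh\bigr)\ge0
\end{equation}
for every orthogonal projector $\bPi$.

{\itshape 2) The maximizer commutes with $\bA$.}
Let $\bPi(s)$ be the spectral projector of $\bA$ for $(s,\infty)$. Apart from $\nul$ and $\id$, it takes finitely many values $\bPi^{(1)},\dots,\bPi^{(L)}$, each on an interval between consecutive distinct eigenvalues of $\bA$. We must show that $\bB$ commutes with all of them.

In this step, the quantities $\bM$, $v_j$, $\gamma_j$, $\bXi_j$ and $\bTh_\epsilon$ are evaluated at $(\bA,\bB+\epsilon\id)$, with $\epsilon>0$. By \eqref{eq:kkt} and continuity, $\bTh_\epsilon^\dagger-\bTh_\epsilon\to\nul$ as $\epsilon\to0$, and \eqref{eq:hyp} holds for all $\bPi^{(l)}$ once $\epsilon$ is small.

In an eigenbasis of $\bA$, equation \eqref{eq:Theta} gives
\[
[\bTh_\epsilon^\dagger-\bTh_\epsilon]_{pq}=\sum_j\bigl(v_j(a_p)-v_j(a_q)\bigr)[\bXi_j]_{pq}.
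\]
The $(q,p)$ entry of $[\bPi(s),[\bPi(s),\bM]]$ equals $M_{qp}$ if exactly one of $a_p,a_q$ exceeds $s$, and vanishes otherwise. Since each $v_j$ is increasing,
\begin{equation}\label{eq:toda}
-\int_0^\infty\sum_jv_j'(s)\tr\bigl(\bXi_j[\bPi(s),[\bPi(s),\bM]]\bigr)\,\dd s
=-\sum_{p,q}\sgn(a_p-a_q)\,[\bTh_\epsilon^\dagger-\bTh_\epsilon]_{pq}\,M_{qp}.
\end{equation}
We bound the left-hand side from below by Lemma~\ref{lem:cut}, part 2, and the right-hand side from above by the Cauchy--Schwarz inequality. Let $\eta_l$ be the quantity \eqref{eq:eta} for $\bPi^{(l)}$. The $\gamma_j$ and the $v_j'$ have positive limits as $\epsilon\to0$, so there is a constant $c>0$ such that, for all small $\epsilon$,
\begin{equation}\label{eq:contra}
c\sum_l\eta_l^2\le\fro{\bTh_\epsilon^\dagger-\bTh_\epsilon}\sum_l\fro{[\bPi^{(l)},\bM]} .
\end{equation}

Now pass to an eigenbasis of $\bB$, with eigenvalues $b_p$. Let $c_{pq}$ be the modulus of the $(p,q)$ entry of $[\bPi^{(l)},\bB]$, which does not depend on $\epsilon$. Then
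\begin{equation}\label{eq:etasum}
\eta_l^2=\sum_{p,q}\frac{c_{pq}^2}{(b_p+\epsilon)(b_q+\epsilon)},\qquad
\fro{[\bPi^{(l)},\bM]}\le\sum_{p,q}\frac{c_{pq}}{(b_p+\epsilon)(b_q+\epsilon)} .
\end{equation}
Hence $\fro{[\bPi^{(l)},\bM]}\le C\eta_l^2$ with a constant $C$ independent of $\epsilon$. For $\epsilon$ so small that $C\fro{\bTh_\epsilon^\dagger-\bTh_\epsilon}<c$, inequality \eqref{eq:contra} forces every $\eta_l$ to vanish. By \eqref{eq:etasum}, $\bB$ commutes with every $\bPi^{(l)}$.

{\itshape 3) The eigenvalues are in the same order.}
Let $(\be_p)$ be a common orthonormal eigenbasis of $\bA$ and $\bB$. Suppose that $a_p>a_q$ and $b_p<b_q$ for some $p,q$. Put $\bOm=\be_p\be_q^\dagger-\be_q\be_p^\dagger$ and $\bB_t=e^{t\bOm}\bB e^{-t\bOm}\in\mathcal B(\bm\beta)$. For $0<t<\pi/2$,
\[
[\bB_t]_{pq}=(b_q-b_p)\sin t\cos t>0,\qquad\tr(\bA\bB_t)\ge\tr(\bA\bB)>0 .
\]
Apply Lemma~\ref{lem:cut}, part 1, at $(\bA,\bB_t+\epsilon\id)$ with $\bPi=\be_p\be_p^\dagger$. The only nonzero entries of $\ddot\bM$ are the two equal and positive entries at $(p,q)$ and $(q,p)$. The lemma therefore says that
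\[
\Real[\bXi_j]_{pq}\ge\tfrac12\gamma_j[\bB_t]_{pq}.
\]
By continuity, this also holds at $\epsilon=0$, where the right-hand side is positive. From \eqref{eq:gradient} and \eqref{eq:Theta},
\[
\frac{\dd}{\dd t}J(\bA,\bB_t)=2\sum_j\bigl(v_j(a_p)-v_j(a_q)\bigr)\Real[\bXi_j]_{pq}>0,\qquad0<t<\pi/2 .
\]
This contradicts the optimality of $\bB$. So no such pair $p,q$ exists, and the basis can be ordered so that both diagonals are non-increasing.

\subsection{Proof of Theorem~\ref{thm:joint}}\label{app:joint}

{\itshape 1) Construction of a dominating pair.}
If $\bP$ or $\bQ$ is zero, take $\bP'=\bQ'=\nul$. Otherwise, define $\bA$ and $\bB$ by \eqref{eq:AB}, and let $\bB^\star$ maximize $J(\bA,\bullet)$ over $\mathcal B(\blam(\bB))$. By Theorem~\ref{thm:precoder}, $\bB^\star$ is aligned with $\bA$. Choose an orthonormal basis with $\bR\bu_i=r_i\bu_i$, and set
\begin{equation}\label{eq:construction}
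\bP''=\sum_i\frac{\lambda_i(\bA)}{r_i}\bu_i\bu_i^\dagger,\qquad
\bQ''=\sum_i\frac{\lambda_i(\bB^\star)}{r_i}\bu_i\bu_i^\dagger .
\end{equation}
By unitary invariance of $J$,
\begin{equation}\label{eq:chain}
I(\bP'',\bQ'')=J(\bA,\bB^\star)\ge J(\bA,\bB)=I(\bP,\bQ).
\end{equation}

Let $k=\min\{\rank(\bA),\rank(\bB^\star)\}$, and obtain $(\bP',\bQ')$ by deleting the terms $i>k$ in \eqref{eq:construction}. This is an eigenmode pair of rank $k\le\min\{\rank(\bP),\rank(\bQ)\}$. Each deleted mode lacks either pilot energy or data power, so it contributes nothing to $\hat\bH\bQ''\hat\bH^\dagger$. Its deletion cannot increase any $\sigma_j^2$. Hence $I(\bP',\bQ')\ge I(\bP'',\bQ'')$.

To compare the norms, we use the Gel'fand--Naimark inequality \cite[Theorem~III.4.5]{Bh97}. Applied to the singular values of $\bP^{1/2}\bR^{1/2}$, it states that for every index set $\mathcal I$,
\[
\prod_{i\in\mathcal I}\lambda_i(\bA)\le\prod_{i\in\mathcal I}r_i\ \prod_{i=1}^{|\mathcal I|}\lambda_i(\bP).
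\]
So $\blam(\bP'')$ is weakly log-majorized, and hence weakly majorized, by $\blam(\bP)$. By Fan's dominance theorem \cite[Theorem~IV.2.2]{Bh97}, no unitarily invariant norm of $\bP''$ exceeds that of $\bP$. The same argument applies to $\bQ''$, because $\blam(\bB^\star)\le\blam(\bB)$. Deleting terms does not increase these norms. This proves part 1.

{\itshape 2) Necessity.}
For an eigenmode pair of positive rank, multiplying either matrix by a constant greater than one strictly increases every $s_{j,i}$ in \eqref{eq:s}. This strictly increases the rate. Indeed, apply \eqref{eq:stein} with $\bB=\id_k$ and $\bV_j=\diag(s_{j,1},\dots,s_{j,k})$. It shows that the derivative of $\E\log\det(\id+\bG\bG^\dagger)$ with respect to $s_{j,i}$ is the corresponding $[\bGam_j]_{ii}$, which is positive.

Let $(\bP,\bQ)$ be a solution of \eqref{eq:problem}. Its rate is positive. The pair $(\bP',\bQ')$ is admissible, hence also a solution, and \eqref{eq:chain} holds with equality. So $\bB$ is itself a maximizer over $\mathcal B(\blam(\bB))$. It is therefore aligned with $\bA$, and we may take $\bB^\star=\bB$ in the construction.

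We must have $\tr(\bP')=\tr(\bP)$ and $\tr(\bQ')=\tr(\bQ)$, for otherwise one of the two matrices could be scaled up. Consequently no nonzero term was deleted, so $\rank(\bA)=\rank(\bB)=k$, and
\begin{equation}\label{eq:equality}
\tr(\bR^{-1}\bC)=\sum_i\frac{\lambda_i(\bC)}{r_i}\qquad\text{for }\bC=\bA\text{ and }\bC=\bB .
\end{equation}

Let $\bU_l=\sum_{i\le l}\bu_i\bu_i^\dagger$, so that
\[
\bR^{-1}=r_{\NT}^{-1}\id-\sum_{l<\NT}\bigl(r_{l+1}^{-1}-r_l^{-1}\bigr)\bU_l .
\]
Fan's maximum principle states that $\tr(\bU_l\bC)\le\sum_{i\le l}\lambda_i(\bC)$. Equality holds only if the range of $\bU_l$ is an invariant subspace of $\bC$ carrying its $l$ largest eigenvalues. By \eqref{eq:equality}, equality holds whenever $r_l>r_{l+1}$.

Thus $\bA$ and $\bB$ leave every eigenspace of $\bR$ invariant, and their larger eigenvalues lie in the stronger eigenspaces. Within each eigenspace they are aligned with each other. So there is an orthonormal basis in which $\bR$, $\bA$ and $\bB$ are all diagonal and non-increasing. Together with the rank equality, this is \eqref{eq:pair}.

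\subsection{Proof of Proposition~\ref{prop:utility}}\label{app:utility}

For small $\epsilon>0$, consider the admissible pair
\[
\bP_\epsilon=\begin{bmatrix}1+\epsilon&0\\0&1-\epsilon\end{bmatrix},\qquad
\bQ_\epsilon=\begin{bmatrix}1&\epsilon\\\epsilon&1\end{bmatrix},
\]
and the utility
\[
f_\epsilon=\min_{j,i}\frac{\lambda_i(\bS_j)}{\lambda_i\bigl(\bS_j(\bP_\epsilon,\bQ_\epsilon)\bigr)} .
\]
It is continuous and non-decreasing in the profiles, and it equals $1$ at $(\bP_\epsilon,\bQ_\epsilon)$. We show that for small $\epsilon$ no admissible commuting pair has $f_\epsilon\ge1$.

Suppose that such pairs exist along a sequence $\epsilon\to0$. Since $\bR=\id$, we may take them diagonal. By \eqref{eq:s}, scaling them up to full trace preserves $f_\epsilon\ge1$. So let $\bP=\diag(1+u,1-u)$ and $\bQ=\diag(1+v,1-v)$ with $|u|,|v|\le1$.

For traceless perturbations $\bm\Delta_P,\bm\Delta_Q$ of size $O(\epsilon)$, the variance $\sigma_j^2$ changes only at second order. Hence
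\begin{equation}\label{eq:expansion}
\bS_j(\id+\bm\Delta_P,\id+\bm\Delta_Q)=c_j\bigl(\id+\bm\Delta_Q+\kappa_j\bm\Delta_P\bigr)+O(\epsilon^2),\qquad\kappa_j=\frac{\theta_j}{\theta_j+1},
\end{equation}
with constants $c_j>0$. The profiles at $(\bP_\epsilon,\bQ_\epsilon)$ are therefore $c_j\bigl(1\pm\epsilon\sqrt{1+\kappa_j^2}\bigr)+O(\epsilon^2)$.

For the diagonal pair, put $m=u^2+v^2\le2$. A direct computation with $\theta_1=1$ gives
\[
\frac{\det\bS_1}{c_1^2}=\frac{(1-u^2)(1-v^2)(1-u^2/4)}{\bigl(1-(u^2+2uv)/8\bigr)^2}\le\Bigl(\frac{1-m/2}{1-m/4}\Bigr)^2\le\Bigl(1-\frac m4\Bigr)^2 .
\]
Since $f_\epsilon\ge1$, the left-hand side is at least $1-O(\epsilon^2)$. So $u$ and $v$ are $O(\epsilon)$. By \eqref{eq:expansion}, the profiles of the diagonal pair are $c_j(1\pm|v+\kappa_ju|)+O(\epsilon^2)$.

Both entries of each profile must dominate those at $(\bP_\epsilon,\bQ_\epsilon)$, which forces
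\[
|v+\kappa_ju|=\epsilon\sqrt{1+\kappa_j^2}+O(\epsilon^2),\qquad j=1,2,3 .
\]
Any limit point $(u_0,v_0)$ of $(u,v)/\epsilon$ thus satisfies $(v_0+\kappa u_0)^2=1+\kappa^2$ for three distinct values of $\kappa$, and hence identically in $\kappa$. This would require $u_0^2=v_0^2=1$ and $u_0v_0=0$, which is impossible.

\end{document}
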